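\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mr}{\operatorname{maxroot}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\rc}{\boxplus_d^n}
\newcommand{\eps}{\varepsilon}

\title{The optimal root bound for the rectangular additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gribinski and Marcus bounded the largest root of the rectangular additive convolution $p\rc q$, for integer $n\ge0$, in terms of a transform of $p$ and $q$. We find the best possible bound in terms of the same data, for every real $n>-1$. As a closed form consequence, their inequality remains true when the parameter of the transform is raised from $n$ to $d(n+1)/(d-1)$, and it fails beyond that value. We then address two problems from their paper. We show that the bound is a special case of a submodularity inequality, and that the roots of $p\rc q$ decrease with $n$ in the majorization order. The latter proves their conjectured comparison of the asymmetric and symmetric convolutions for inputs of degree $d$.
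\end{abstract}

\section{Introduction}

This paper determines the optimal form of a root bound in finite free probability. Let $A,B$ be $d\times(d+n)$ matrices, and let $p,q$ be the characteristic polynomials of $AA^*$ and $BB^*$. The rectangular additive convolution $p\rc q$ of Gribinski and Marcus \cite{GM} is the expected characteristic polynomial of $(A+QBR)(A+QBR)^*$ for independent Haar unitaries $Q,R$. It is the finite counterpart of the rectangular free convolution of Benaych-Georges \cite{BG}, and the bound on its largest root is the analytic input to the construction of biregular Ramanujan graphs in \cite{GM2}.

That bound states that a transform which is additive in the free limit is subadditive at finite size. We compute exactly how much is lost in the worst case. The proof rests on an expansion of each input, with nonnegative coefficients, in powers of linear polynomials, and on two monotonicity properties of Gegenbauer polynomials.

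\subsection{Previous work}

Write $\mr$ for the largest real root, $U_\alpha=1-\alpha\partial$, and $\boxplus_d$ for the symmetric additive convolution. Let $\PP_k$ be the set of polynomials of degree $k$ with positive leading coefficient and only nonnegative real roots. The first bound of the kind we study appeared in \cite{MSS}.

\begin{theorem}[Marcus, Spielman, Srivastava]\label{thm:mss}
For $\alpha>0$ and real rooted $p,q$ of degree at most $d$ with $\deg p+\deg q>d$,
\[
\mr(U_\alpha[p\boxplus_d q])\le\mr(U_\alpha p)+\mr(U_\alpha q)-\alpha d .
\]
In particular, $\mr(U_\alpha p')\le\mr(U_\alpha p)-\alpha$ if $\deg p\ge2$.
\end{theorem}

For real $\nu\ge0$ and $\alpha>0$, put
\[
[W^\nu_\alpha p](s)=\big[p^2-4\alpha^2p'(\nu p+xp')\big]_{x=s^2},
\qquad
\Theta^\nu_\alpha(p)=\sqrt{\nu^2\alpha^2+\mr(W^\nu_\alpha p)^2}.
\]
For integer $\nu$ this is the operator of \cite{GM} with a factor $s^{2\nu}$ removed. The main theorem of that paper concerns the inequality
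\begin{equation}\label{eq:sub}
\Theta^\nu_\alpha(p\rc q)\le\Theta^\nu_\alpha(p)+\Theta^\nu_\alpha(q)-(\nu+2d)\alpha .
\end{equation}

\begin{theorem}[Gribinski, Marcus]\label{thm:gm}
If $\nu=n$ is a nonnegative integer, then \eqref{eq:sub} holds for all $\alpha>0$, $p\in\PP_k$ and $q\in\PP_l$ with $k,l\le d<k+l$.
\end{theorem}

The case $n=0$ is in \cite{MSS}. More recently, Perales \cite{Per} proved that $\rc$ preserves nonnegative roots for every real $n>-1$, and Kunisky, Spielman and Yu \cite{KSY} found new comparisons between symmetric convolutions of different degrees. We know of no earlier improvement of Theorem~\ref{thm:gm}. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $n>-1$ be real, and set
\[
\nu_d=\frac{d(n+1)}{d-1}.
\]
Let $\alpha>0$, $\max\{n,0\}\le\nu\le\nu_d$ and $p,q\in\PP_d$. Choose $a,b\ge0$ so that $p_*=(x-a)^d$ and $q_*=(x-b)^d$ have the same values of $\Theta^\nu_\alpha$ as $p$ and $q$. Then
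\begin{equation}\label{eq:main}
\Theta^\nu_\alpha(p\rc q)\le\Theta^\nu_\alpha(p_*\rc q_*)\le\Theta^\nu_\alpha(p)+\Theta^\nu_\alpha(q)-(\nu+2d)\alpha ,
\end{equation}
and the second inequality is strict unless $p$ or $q$ is a multiple of $x^d$. For the same $\nu$, \eqref{eq:sub} also holds when $p\in\PP_k$, $q\in\PP_l$ and $k,l\le d<k+l$. For every $\nu>\nu_d$, \eqref{eq:sub} fails for some $p,q\in\PP_d$.
\end{theorem}

Here $a=(\Theta^\nu_\alpha(p)-\alpha d)^2-(\nu+d)^2\alpha^2$, similarly for $b$, and $p_*\rc q_*$ is a rescaled Gegenbauer polynomial. The first inequality in \eqref{eq:main} is an equality when $p=p_*$ and $q=q_*$. So no better bound in terms of $\Theta^\nu_\alpha(p)$ and $\Theta^\nu_\alpha(q)$ exists, and taking $\nu=n$ gives the optimal form of Theorem~\ref{thm:gm}.

The closed form \eqref{eq:sub} gets stronger as $\nu$ grows (Remark~\ref{rem:nu}). The transform $\Theta^\nu_\alpha$ belongs to the free convolution with aspect ratio $d/(d+\nu)$. In those terms, the ratio $d/(d+n)$ in Theorem~\ref{thm:gm} can be replaced by $(d-1)/(d+n)$, and by nothing smaller.

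Leake and Ryder \cite{LR} extended Theorem~\ref{thm:mss} by replacing $U_\alpha$ with convolution by any real rooted polynomial.

\begin{theorem}[Leake, Ryder]\label{thm:lr}
For real rooted $p,q,r$ of degree $d$,
\[
\mr(p\boxplus_dq\boxplus_dr)+\mr(r)\le\mr(p\boxplus_dr)+\mr(q\boxplus_dr).
\]
\end{theorem}

Section 8 of \cite{GM} asks whether Theorem~\ref{thm:gm} is likewise a case of a submodularity inequality. It is. Fix a real rooted $r$ of degree $d$ and a number $c>-\mr(r)$. Write $p_y(x)=p(yx)$, and for $p\in\PP_d$ let $\Lambda(p)$ be the unique solution $\tau\ge\mr(r)$ of
\[
\tau=\mr(p_{\tau+c}\boxplus_dr).
\]

\begin{theorem}\label{thm:submod}
Let $d\ge2$ and $n>-1$, and suppose that
\[
0<c+\mr(r)\le(d+\nu_d)\big(\mr(r)-\mr(r')\big).
\]
Then $\Lambda(p\rc q)+\mr(r)\le\Lambda(p)+\Lambda(q)$ for all $p,q\in\PP_d$.
\end{theorem}

For $r=x^d-2\alpha d\,x^{d-1}$ and $c=2\alpha\nu$ one has $\Lambda=\Theta^\nu_\alpha-\nu\alpha$, and the theorem becomes \eqref{eq:sub} for $\nu\le\nu_d$. Multiplying the roots of $p,q$ by $c$ and letting $n,c\to\infty$ recovers Theorem~\ref{thm:lr}. Our proof uses both of these special cases.

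Finally, let $[\Sq p](x)=p(x^2)$. Conjecture 8.1 of \cite{GM} asserts that
\begin{equation}\label{eq:conj}
\mr\big(U_\alpha\Sq[p\boxplus_d^0q]\big)\le\mr\big(U_\alpha[\Sq p\boxplus_{2d}\Sq q]\big).
\end{equation}
We prove a stronger statement about all of the roots, using the method of \cite{Per}.

\begin{theorem}\label{thm:maj}
Let $p,q\in\PP_d$ and $-1<n<n'$. Then the roots of $p\rc q$ majorize the roots of $p\boxplus_d^{n'}q$. In particular, \eqref{eq:conj} holds for all $p,q\in\PP_d$ and $\alpha>0$.
\end{theorem}

The conjecture as stated in \cite{GM} also allows degrees below $d$. It is false in that case (Remark~\ref{rem:low}).

\subsection{Structure}

Section~\ref{sec:conv} recalls the convolution, and Section~\ref{sec:measure} gives the expansion. Section~\ref{sec:ind} proves Theorem~\ref{thm:main} from two base cases, which are treated in Section~\ref{sec:base}. The second of these needs a theorem on Gegenbauer polynomials, proved in Section~\ref{sec:geg} independently of the rest of the paper. This division of the argument follows \cite{GM}. Theorems~\ref{thm:submod} and~\ref{thm:maj} are proved in Sections~\ref{sec:submod} and~\ref{sec:maj}. We close with an example and two open problems.

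\section{The Convolution}\label{sec:conv}

Throughout, $n>-1$ is real and $m=d+n$. Let $(z)_k=z(z-1)\cdots(z-k+1)$ and
\[
K_z(i,j)=\frac{(z)_{i+j}}{(z)_i(z)_j}=\frac{(z-j)_i}{(z)_i}.
\]
For $p=\sum_ip_ix^{d-i}$ and $q=\sum_jq_jx^{d-j}$, define
\[
p\rc q=\sum_{i+j\le d}K_d(i,j)K_m(i,j)\,p_iq_j\,x^{d-i-j}.
\]
This operation is bilinear and commutative, it has identity $x^d$, and it commutes with rescaling the roots. Omitting $K_m$, or letting $n\to\infty$, gives $\boxplus_d$.

Let $L=x\partial^2+(n+1)\partial$. The next two identities come from \cite{GM}.

\begin{lemma}\label{lem:ident}
If $\deg p<d$, then
\begin{equation}\label{eq:reduce}
p\rc q=\frac1{dm}\,p\boxplus_{d-1}^nLq .
\end{equation}
If $a,b>0$ and $C_d^{(\lambda)}$ denotes the Gegenbauer polynomial, then
\begin{equation}\label{eq:geg}
\binom{m}{d}\,(x-a)^d\rc(x-b)^d=(ab)^{d/2}\,C_d^{(n+1)}\!\left(\frac{x-a-b}{2\sqrt{ab}}\right).
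\end{equation}
\end{lemma}
\begin{proof}
The first identity follows from $Lx^{d-j}=(d-j)(m-j)x^{d-1-j}$ and $K_z(i,j)=\frac{z-j}{z}K_{z-1}(i-1,j)$. The second is \cite[Corollary 5.6]{GM} for integer $n\ge0$, and both sides are rational in $n$.
\end{proof}

\begin{theorem}[\cite{GM} for integer $n$, \cite{Per} in general]\label{thm:rr}
If $p,q\in\PP_d$, then $p\rc q\in\PP_d$.
\end{theorem}

Section~\ref{sec:maj} contains a proof of this along the way. Let $\PP$ be the union of $\{0\}$ and all the $\PP_k$, $k\ge0$. Since $Lq=x^{-n}(x^{n+1}q')'$, Rolle's theorem shows that $L$ preserves $\PP$. By \eqref{eq:reduce}, it follows that $p\rc q\in\PP$ for all $p,q\in\PP$ of degree at most $d$.

\section{Measuring the largest root}\label{sec:measure}

Fix $\nu\ge0$ and $\alpha>0$. Let $p\in\PP_k$ with $k\ge1$, and put $g=p'/p$. Above the roots of $p$, the function $g$ is strictly decreasing and $xg\ge k$ is nonincreasing. So the equation $4\alpha^2g\,(xg+\nu)=1$ has a unique solution $x_p>\mr(p)$, and $x_p=\mr(W^\nu_\alpha p)^2$. Define
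\[
v(p)=x_p\,g(x_p)\ge k .
\]
Then
\[
x_p=4\alpha^2v(p)\big(v(p)+\nu\big),\qquad \Theta^\nu_\alpha(p)=\alpha\big(2v(p)+\nu\big),
\]
and \eqref{eq:sub} reads
\begin{equation}\label{eq:subv}
v(p\rc q)\le v(p)+v(q)-d .
\end{equation}
We have $v(p)=k$ only when $p$ is a multiple of $x^k$. For constant $p\ge0$ we set $v(p)=-\infty$.

\begin{lemma}\label{lem:test}
Let $v>0$ and $t=4\alpha^2v(v+\nu)$. A nonzero $p\in\PP$ satisfies $v(p)\le v$ if and only if
\[
p>0\text{ on }[t,\infty)\quad\text{and}\quad tp'(t)\le v\,p(t).
\]
Consequently, if $f\in\PP$ is a nonnegative combination of polynomials $f_i\in\PP$ with $v(f_i)\le v$, then $v(f)\le v$.
\end{lemma}
\begin{proof}
Constants are trivial. Otherwise $v(p)\le v$ means $x_p\le t$. This holds exactly when $t>\mr(p)$ and $tg(t)\,(tg(t)+\nu)\le v(v+\nu)$.
\end{proof}

\begin{remark}\label{rem:nu}
Let $p,q\in\PP_d$ and $0\le\nu_0<\nu$. If \eqref{eq:sub} holds for $\nu$ and all $\alpha$, then it holds for $\nu_0$ and any $\alpha_0>0$. To see this, let $d+u_1$ and $d+u_2$ be the values of $v(p)$ and $v(q)$ for $(\nu_0,\alpha_0)$, and let $u=u_1+u_2$. Choose $\alpha$ with $\alpha^2(d+\nu+u)=\alpha_0^2(d+\nu_0+u)$. Then $\alpha^2(d+\nu+u_i)\ge\alpha_0^2(d+\nu_0+u_i)$, so Lemma~\ref{lem:test} gives $v(p)\le d+u_1$ and $v(q)\le d+u_2$ for $(\nu,\alpha)$. Hence $v(p\rc q)\le d+u$ for $(\nu,\alpha)$. The test point $t$ for this last inequality is the same for both pairs of parameters.
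\end{remark}

\subsection{The expansion}

For an integer $0\le k\le v$, define
\[
B_k^v(x)=\big(x-4\alpha^2(v-k)(v+\nu)\big)^k .
\]
By direct substitution, $v(B_k^v)=v$ when $k\ge1$. The following lemma takes the place of the pinching arguments in \cite{MSS,GM}.

\begin{lemma}\label{lem:abel}
If $p\in\PP_k$ and $v(p)\le v$, where $v\ge k$, then $p$ is a nonnegative combination of $B_0^v,\dots,B_k^v$.
\end{lemma}
\begin{proof}
Assume $k\ge1$. Let $\beta=4\alpha^2(v+\nu)$ and $t=\beta v$, so that $B_l^v=(x-t+l\beta)^l$. The polynomials
\[
A_l=U_\beta B_l^v=(x-t)(x-t+l\beta)^{l-1},\qquad A_0=1,
\]
are the classical Abel polynomials. They satisfy $A_l'(x)=lA_{l-1}(x+\beta)$, and $A_l(t)=0$ for $l\ge1$. Writing $p=\sum_lc_lB_l^v$, we therefore get
\[
l!\,c_l=[U_\beta p^{(l)}](t-l\beta).
\]
Lemma~\ref{lem:test} gives $t\ge\mr(U_\beta p)$. Repeated use of Theorem~\ref{thm:mss} then gives $t-l\beta\ge\mr(U_\beta p^{(l)})$ for $l<k$, so $c_l\ge0$. Finally, $c_k$ is the leading coefficient of $p$.
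\end{proof}

\section{The Induction}\label{sec:ind}

Rescaling the roots allows us to take $\alpha=1/2$ in this section and the next. For $v_1,v_2\ge d$, let
\[
M_d(v_1,v_2)=v\big(B_d^{v_1}\rc B_d^{v_2}\big).
\]
Set $\nu_1=\infty$, so that $\nu_d$ is decreasing in $d\ge1$. We need two base cases.

\begin{lemma}\label{lem:L}
If $\nu\ge\max\{n,0\}$ and $q\in\PP$, then $v(Lq)\le v(q)-1$.
\end{lemma}

\begin{lemma}\label{lem:M}
Let $\nu\ge0$ and $v_1,v_2\ge d$.
\begin{enumerate}
\item[(i)] If $\nu\le\nu_d$, then $M_d(v_1,v_2)\le v_1+v_2-d$, strictly if $d\ge2$ and $v_1,v_2>d$. If $\nu>\nu_d$, this inequality fails when $v_1=v_2$ is slightly larger than $d$.
\item[(ii)] If $d\ge2$ and $\nu\le\nu_d$, then $M_{d-1}(v_1,v_2-1)\le M_d(v_1,v_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\max\{n,0\}\le\nu\le\nu_d$, and let $p,q\in\PP$ have degree at most $d$. We claim that
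\begin{equation}\label{eq:claim}
v(p)\le v_1,\quad v(q)\le v_2,\quad v_1,v_2\ge d
\quad\Longrightarrow\quad v(p\rc q)\le M_d(v_1,v_2).
\end{equation}
By Lemmas~\ref{lem:abel} and~\ref{lem:test}, it is enough to check this for $p=B_k^{v_1}$ and $q=B_l^{v_2}$. If $k=l=d$, it is the definition of $M_d$. Otherwise we may assume $k<d$, by symmetry, and we use induction on $d$. For $d=1$ the convolution is constant. For $d\ge2$, identity \eqref{eq:reduce}, Lemma~\ref{lem:L}, the inductive hypothesis and Lemma~\ref{lem:M}(ii) give
\[
v(p\rc q)=v(p\boxplus_{d-1}^nLq)\le M_{d-1}(v_1,v_2-1)\le M_d(v_1,v_2).
\]
This proves \eqref{eq:claim}.

For $p,q\in\PP_d$, take $v_1=v(p)$ and $v_2=v(q)$. Then \eqref{eq:claim} is the first inequality in \eqref{eq:main}. Lemma~\ref{lem:M}(i) gives the second inequality, its strictness, and the failure for $\nu>\nu_d$. If $\deg p<d$, then \eqref{eq:subv} follows by induction on $d$, since
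\[
v(p\rc q)=v(p\boxplus_{d-1}^nLq)\le v(p)+v(Lq)-(d-1)\le v(p)+v(q)-d .
\]
The case $\deg q<d$ is symmetric.
\end{proof}

\section{Base Cases}\label{sec:base}

\subsection{The operator $L$}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
We may assume $\deg q\ge2$. Let $v=v(q)$. Since $LB_0^v$ and $LB_1^v$ are nonnegative constants, Lemmas~\ref{lem:abel} and~\ref{lem:test} reduce the claim to $q=B_k^v$ with $2\le k\le v$.

Put $y=v+\nu$, $a=(v-k)y$ and $E=\frac{k-1}{k+n}\,a$. Then
\[
L(x-a)^k=k(k+n)(x-a)^{k-2}(x-a+E).
\]
The test point for $v-1$ is $t=(v-1)(y-1)$, and $A:=t-a=(k-2)y+\nu+1$ is positive. By Lemma~\ref{lem:test} we must show that
\[
\frac{k-2}{A}+\frac1{A+E}\le\frac1{y-1}.
\]
As $A-(k-2)(y-1)=\nu+k-1$, this is equivalent to $(v-k)A\le(\nu+k-1)E$. That inequality follows from $y\ge k+\nu$ and $\nu\ge n$, which give
\[
\frac Ay\le k-2+\frac{\nu+1}{k+\nu}=\frac{(k-1)(\nu+k-1)}{k+\nu}\le\frac{(k-1)(\nu+k-1)}{k+n}.\qedhere
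\]
\end{proof}

\subsection{Two powers of linear polynomials}

Let $d\ge2$, $\lambda>0$ and $C=C_d^{(\lambda)}$. Let $\gamma\in(0,1)$ be the largest root of $C$. For $t>\gamma$, put
\[
g=\frac{C'}{C},\qquad z=\frac{tg-d}{2}=\sum_{\xi>0,\ C(\xi)=0}\frac{\xi^2}{t^2-\xi^2}.
\]
Both $g$ and $z$ decrease strictly from $\infty$ to $0$. So we can define a function $N_d$ on $(0,\infty)$ by
\begin{equation}\label{eq:N}
\tfrac14g^2=z\big(z+d+N_d(z)\big),
\end{equation}
and the right side is strictly increasing in $z$. The following is proved in Section~\ref{sec:geg}.

\begin{theorem}\label{thm:geg}
Fix $\lambda>0$. For $d\ge2$, the function $N_d$ is strictly increasing and $N_d(0+)=\lambda d/(d-1)$. For $d\ge3$, we have $N_d<N_{d-1}$ everywhere.
\end{theorem}

We apply it with $\lambda=n+1$, so that $N_d(0+)=\nu_d$.

\begin{proof}[Proof of Lemma~\ref{lem:M}]
Write $u_i=v_i-d$ and $\mu=d+\nu$. If $u_1u_2=0$, then one input is $x^d$ and (i) holds with equality. So assume $u_1,u_2>0$. The inputs have roots $a=u_1(u_1+\mu)$ and $b=u_2(u_2+\mu)$. Call their convolution $f$.

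We first make the condition $M_d(v_1,v_2)\le v$ explicit. Let
\[
v=v_1+v_2-d-\eps>0,\qquad y=v+\nu=u_1+u_2+\mu-\eps,\qquad x=vy,
\]
and define
\[
\zeta=\frac12\Big(\frac{x-a-b}{y}-d\Big),\qquad \Pi=\frac{ab}{y^2}.
\]
By Lemma~\ref{lem:test}, the condition says that $x>\mr(f)$ and $yf'(x)\le f(x)$. For $d=1$ we have $f=x-a-b$, and this means $\zeta\ge0$. For $d\ge2$, by \eqref{eq:geg}, it says that $(d+2\zeta)/(2\sqrt\Pi)\ge t_0$, where $g(t_0)=2\sqrt\Pi$. Equivalently, $\zeta\ge z(t_0)$. By \eqref{eq:N}, we conclude that for $d\ge2$
\begin{equation}\label{eq:crit}
M_d(v_1,v_2)\le v\iff\zeta>0\ \text{ and }\ \Pi/\zeta-\zeta-d\le N_d(\zeta),
\end{equation}
with equality on one side exactly when there is equality on the other.

Now set
\[
\sigma=\frac{u_1u_2}{y},\qquad\delta=\frac{\eps(y+u_1+u_2)}{2y},\qquad\bar\mu=\mu\Big(1+\frac\eps y\Big).
\]
Expanding gives
\[
x-a-b=(d-\eps)y+2u_1u_2-\eps(u_1+u_2),\qquad ab=u_1u_2\big(u_1u_2+\mu(y+\eps)\big).
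\]
Hence $\zeta=\sigma-\delta$ and $\Pi=\sigma(\sigma+\bar\mu)$. When $\zeta>0$, it follows that
\begin{equation}\label{eq:eff}
\Pi/\zeta-\zeta=2\delta+\bar\mu+\frac\delta\zeta\,(\delta+\bar\mu).
\end{equation}

For (i), take $\eps=0$. Then $\zeta=\sigma>0$, which settles $d=1$. For $d\ge2$, the condition in \eqref{eq:crit} becomes $\nu\le N_d(\sigma)$. By Theorem~\ref{thm:geg}, this holds strictly if $\nu\le\nu_d$, and it fails for small $\sigma$ if $\nu>\nu_d$.

For (ii), we first deal with $u_1u_2=0$. In that case $M_d(v_1,v_2)=v_1+v_2-d$, and (ii) follows from (i) in degree $d-1$. Otherwise take $v=M_d(v_1,v_2)$, so that $\eps>0$ and equality holds in \eqref{eq:crit}. We test the same $v$ against $M_{d-1}(v_1,v_2-1)$, marking the new quantities with primes. The values of $\eps$, $y$ and $u_2$ do not change, while $u_1'=u_1+1$ and $\mu'=\mu-1$. Thus
\[
\sigma'=\sigma\Big(1+\frac1{u_1}\Big),\qquad
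\delta'=\delta+\frac\eps{2y}=\delta\Big(1+\frac1{y+u_1+u_2}\Big),\qquad
\bar\mu'=\bar\mu-1-\frac\eps y .
\]
So $\delta'/\sigma'\le\delta/\sigma<1$, which gives $\zeta'\ge\zeta>0$ and $\delta'/\zeta'\le\delta/\zeta$. This settles $d=2$. We also have $2\delta'+\bar\mu'=2\delta+\bar\mu-1$ and $0\le\delta'+\bar\mu'\le\delta+\bar\mu$. For $d\ge3$, \eqref{eq:eff} and Theorem~\ref{thm:geg} now give
\[
\Pi'/\zeta'-\zeta'-(d-1)\le\Pi/\zeta-\zeta-d=N_d(\zeta)\le N_{d-1}(\zeta').
\]
By \eqref{eq:crit}, $M_{d-1}(v_1,v_2-1)\le v$.
\end{proof}

\section{Gegenbauer polynomials}\label{sec:geg}

This section proves Theorem~\ref{thm:geg}. We use only that $C=C_d^{(\lambda)}$ has simple roots in $(-1,1)$, symmetric about $0$, and that it satisfies \cite{Sz}
\begin{equation}\label{eq:ode}
(t^2-1)C''+(2\lambda+1)tC'=d(d+2\lambda)C .
\end{equation}
The bound on $C'/C$ in \cite{GM} amounts to $N_d\ge\lambda-1$ for integer $\lambda$, and was obtained from the limiting root distribution. Other bounds for $C'/C$ on $[1,\infty)$ appear in \cite{Nik}.

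\subsection{Monotonicity in $z$}

Normalize $C$ to be monic and take $t>\gamma$. Let
\[
h=tC'-dC=2zC,\qquad \kappa=\frac{Ch'}{C'h},\qquad F=d^2C^2-(t^2-1)C'^2,\qquad G=2Ch .
\]
Then \eqref{eq:N} says that $N_d=F/G$. From \eqref{eq:ode} we get
\[
F'=4\lambda C'h,\qquad G'=2(1+\kappa)C'h .
\]

We claim that $\kappa$ is nonnegative and nondecreasing in $t$, with limit $(d-2)/d$. Let $\xi$ run over the roots of $C'$. By symmetry, $h'/C'=\sum_\xi\xi/(t-\xi)\ge0$, so $\kappa\ge0$. Next,
\[
\phi:=\frac h{C'}=t-\frac{dC}{C'}=\sum_\xi\frac{c_\xi}{t-\xi},\qquad c_\xi=-\frac{dC(\xi)}{C''(\xi)}>0 .
\]
By symmetry again, $\phi=\sum_{k\ge0}m_kt^{-2k-1}$ with $m_k\ge0$ and $m_0>0$. Substituting $C/C'=(t-\phi)/d$ and $CC''/C'^2=1-(1-\phi')/d$ into $\kappa=(C/C')(C''/C'+\phi'/\phi)$ gives
\[
\kappa=\frac{d-1}{d}+\frac{t\phi'}{d\,\phi}.
\]
The quantity $-t\phi'/\phi$ is the mean of $2k+1$ under the weights $m_kt^{-2k}$. It is nonincreasing in $t$ and tends to $1$, which proves the claim.

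So $F'/G'=2\lambda/(1+\kappa)$ is nonincreasing. Since $F(\gamma)>0=G(\gamma)$ and $G'>0$, integrating from $\gamma$ shows that $F/G>F'/G'$. Therefore
\begin{equation}\label{eq:dN}
\frac{dN_d}{dt}=g\big(2\lambda-(1+\kappa)N_d\big)<0 .
\end{equation}
Thus $N_d$ is strictly increasing in $z$. By l'H\^opital's rule, its limit as $t\to\infty$ is $2\lambda/(1+\frac{d-2}{d})=\lambda d/(d-1)$.

\subsection{Monotonicity in $d$}

In this subsection, a prime on an expression in $N_d$ denotes the derivative in $z$. Put $\theta=N_d-\lambda>0$. From $z=h/(2C)$ we have $dz/dt=-zg(1-\kappa)$. Together with \eqref{eq:dN}, this gives
\begin{equation}\label{eq:slope}
0<(zN_d)'=\frac{2\theta}{1-\kappa}\le d\theta .
\end{equation}
Let $\Delta=(t^2-1)g^2=d^2-4zN_d$. Using $h'=tC''-(d-1)C'$, equation \eqref{eq:ode} and $tg=d+2z$, we find
\[
2z\kappa\Delta=(d+2z)\big[d(d+2\lambda)-(2\lambda+1)(d+2z)\big]-(d-1)\Delta .
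\]
This simplifies to
\[
D_d:=\tfrac12(1-\kappa)\Delta=d(1-\theta)+N_d+z(1-2\theta).
\]
By \eqref{eq:slope}, $N_d$ therefore satisfies the differential equation
\begin{equation}\label{eq:ric}
D_d\cdot(zN_d)'=\theta\,(d^2-4zN_d).
\end{equation}

The sign of $D_d$ is that of $t-1$. At $t=1$ we have $\Delta=0$, and \eqref{eq:ode} gives $g=d(d+2\lambda)/(2\lambda+1)$. So $t=1$ corresponds to
\[
z_d=\frac{d(d-1)}{2(2\lambda+1)},\qquad N_d(z_d)=\frac{d(2\lambda+1)}{2(d-1)} .
\]
Thus $D_d>0$ for $z<z_d$, and $D_d<0$ for $z>z_d$.

Let $d\ge3$ and $\psi=N_{d-1}-N_d$. Since $N_d(z_{d-1})<N_d(z_d)<N_{d-1}(z_{d-1})$, we have $\psi(z_{d-1})>0$. At a zero of $\psi$, the value of $\theta$ is the same for both degrees, and $D_d-D_{d-1}=1-\theta$. Subtracting the two instances of \eqref{eq:ric} and using \eqref{eq:slope} gives
\[
D_{d-1}\,z\psi'=-(2d-1)\theta+(1-\theta)(zN_d)'\le-(d-1)\theta<0 .
\]
However, at the nearest zero to the left of $z_{d-1}$ we would have $D_{d-1}>0$ and $\psi'\ge0$. At the nearest zero to the right we would have $D_{d-1}<0$ and $\psi'\le0$. So $\psi$ has no zeros, and Theorem~\ref{thm:geg} follows. \qed

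\section{Submodularity}\label{sec:submod}

Let $r$ be monic and real rooted of degree $d$, and put $\rho_i=\mr(r^{(i)})$ for $0\le i<d$. The polynomial $(x-a)^{d-i}\boxplus_dr$ is a positive multiple of $r^{(i)}(x-a)$, so its largest root is $a+\rho_i$.

Recall that $\boxplus_d$ preserves real rootedness and commutes with $\partial$ \cite{MSS}. By Obreschkoff's theorem \cite{RS}, $s\boxplus_dr$ interlaces $[(x-a)s]\boxplus_dr$ whenever $s$ is real rooted of degree less than $d$. It follows that $\mr(f\boxplus_dr)$ is nondecreasing in each root of $f$. In particular, $\Lambda$ is well defined.

We need a version of Lemma~\ref{lem:abel} for general $r$. Its proof is the pinching argument of \cite{MSS,LR}.

\begin{lemma}\label{lem:gonch}
Let $f$ be monic and real rooted of degree $k$, with $1\le k\le d$, and let $\tau=\mr(f\boxplus_dr)$. Then $f$ is a nonnegative combination of $1$ and the polynomials $(x-\tau+\rho_{d-l})^l$, $1\le l\le k$.
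\end{lemma}
\begin{proof}
The coefficients of $f$ in this basis are continuous in $r$. Replacing $r$ by $U_\eps^dr$, we may therefore assume that $g\boxplus_dr$ has simple roots for every nonzero real rooted $g$ of degree at most $d$. The interlacing above is then strict, since a common root would be a double root for some value of $a$.

Fix $\tau$, and let $S_k$ be the set of monic real rooted $f$ of degree $k$ with $\mr(f\boxplus_dr)=\tau$. Let $\ell$ be one of the coefficient functionals of the basis. We show by induction on $k$ that $\ell\ge0$ on $S_k$. The only element of $S_k$ with all roots equal is $(x-\tau+\rho_{d-k})^k$, and this covers $k=1$.

Among the elements of $S_k$ with roots in a given compact interval, choose $f$ minimizing $\ell$ and, subject to that, maximizing the sum of the roots. It suffices to show that the roots of $f$ are equal. Suppose instead that $f=(x-a_1)(x-a_2)s$ with $a_1>a_2$, and write $\Phi(g)=[g\boxplus_dr](\tau)$. By strict interlacing, all roots of $s\boxplus_dr$ and of $[(x-a_1)s]\boxplus_dr$ are below $\tau$. Hence $\Phi(s)>0$ and $\omega:=\Phi(xs)/\Phi(s)>a_1$. Put
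\[
a=\omega-\sqrt{(\omega-a_1)(\omega-a_2)},\qquad \tilde f=(x-a)^2s,\qquad\hat f=(x-\omega)s .
\]
Then $(a_1+a_2)/2<a<a_1$ and $f=\tilde f+(2a-a_1-a_2)\hat f$.

We have $\Phi(\hat f)=0$, and so $\Phi(\tilde f)=0$. Interlacing with $s\boxplus_dr$ shows that $\hat f\in S_{k-1}$. Since $\Phi((x-a)s)>0$, it also shows that $\mr([(x-a)s]\boxplus_dr)<\tau$. Interlacing once more gives $\tilde f\in S_k$. By induction $\ell(\hat f)\ge0$, so $\ell(\tilde f)\le\ell(f)$. The roots of $\tilde f$ lie in the same interval and have a larger sum, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submod}]
Translating $r$ and adjusting $c$, we may assume $\rho_0=0$. Put $\delta_i=-\rho_i$, $\nu=\nu_d$ and $\mu=d+\nu$. The hypothesis becomes $0<c\le\mu\delta_1$. The sequence $\delta_i$ is convex: apply Theorem~\ref{thm:lr} to each derivative of $r$, with $p$ and $q$ tending to the monomial of one lower degree.

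Let $\tau_1=\Lambda(p)$, $\tau_2=\Lambda(q)$, $y_1=c+\tau_1$, $y_2=c+\tau_2$ and $y=c+\tau_1+\tau_2$. It is enough to prove
\begin{equation}\label{eq:goal}
\mr\big([p\rc q]_y\boxplus_dr\big)\le\tau_1+\tau_2 .
\end{equation}
Apply Lemma~\ref{lem:gonch} to $p_{y_1}$ and $q_{y_2}$. It shows that $p\rc q$ is a nonnegative combination of $1$ and the polynomials
\[
f=\big(x-y_1(\tau_1+\delta_i)\big)^{d-i}\rc\big(x-y_2(\tau_2+\delta_j)\big)^{d-j},\qquad i+j<d .
\]
So it suffices to show that $f_y\boxplus_dr>0$ on $(\tau_1+\tau_2,\infty)$ for each such $f$.

Let $\beta=\delta_{i+j}-\delta_{i+j-1}$, or $\beta=\delta_1$ if $i=j=0$. Convexity gives $\beta\ge\delta_1$ and
\begin{equation}\label{eq:cvx}
i\delta_1\le\delta_i\le i\beta,\qquad\delta_i+\delta_j\le\delta_{i+j},\qquad\delta_l\ge\delta_{i+j}+(l-i-j)\beta\quad(0\le l<d),
\end{equation}
and the first of these also holds for $j$. Define
\[
u_1=\frac{\tau_1+\delta_i}{\beta}-i,\qquad u_2=\frac{\tau_2+\delta_j}{\beta}-j,\qquad4\alpha^2=\frac{\beta y}{\mu+u_1+u_2}.
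\]
The last denominator is at least $\mu-i-j>0$. We have $u_2\le\tau_2/\beta$ and
\[
\beta(\mu+u_1)=\beta(\mu-i)+\delta_i+\tau_1\ge\mu\delta_1+\tau_1\ge y_1 .
\]
Hence $y_1u_2\le\tau_2(\mu+u_1)$, which rearranges to $\beta y_1\le4\alpha^2(\mu+u_1)$. Multiplying by $u_1+i\ge0$ gives
\[
y_1(\tau_1+\delta_i)\le4\alpha^2(u_1+i)(\mu+u_1).
\]
The right side is the root of $B_{d-i}^{d+u_1}$. So, for the parameters $(\nu,\alpha)$, the first input to $f$ has $v\le d+u_1$. In the same way, the second has $v\le d+u_2$.

Theorem~\ref{thm:main} now gives $v(f)\le v:=d+u_1+u_2$. By Lemma~\ref{lem:abel}, $f_y$ is a nonnegative combination of the polynomials $(x-\beta(v-k))^k$ with $0\le k\le d-i-j$. For $k\ge1$, the convolution of this polynomial with $r$ has largest root
\[
\beta(v-k)-\delta_{d-k}\le\beta(u_1+u_2+i+j)-\delta_{i+j}\le\tau_1+\tau_2 ,
\]
by \eqref{eq:cvx}. This proves \eqref{eq:goal}.
\end{proof}

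\section{Monotonicity in $n$}\label{sec:maj}

The plan is to show that the derivative of $p\rc q$ in $n$ interlaces a polynomial which in turn interlaces $p\rc q$. Recall that a polynomial is \emph{stable} if it does not vanish when all of its variables lie in the open upper half plane.

\subsection{Perales' argument with general weights}

Let $\varphi(i,j)$ be real numbers for $i+j\le d$, and let $a,b\in\mathbb R_{>0}^d$. Summing over ordered partitions $(I,J,T)$ of $\{1,\dots,d\}$, with empty parts allowed, define
\[
\Phi(z;a,b)=\sum\varphi(|I|,|J|)\,a^Ib^Jz^T,\qquad
R_\varphi(x)=\frac1{d!}\sum_{\pi\in S_d}\Phi(x\mathbf 1-a-b_\pi;a,b_\pi).
\]
Expanding in terms of elementary symmetric polynomials gives
\begin{equation}\label{eq:R}
R_\varphi=\sum_{i+j\le d}\hat\varphi(i,j)K_d(i,j)\,e_i(a)e_j(b)\,x^{d-i-j},
\end{equation}
where $\hat\varphi(i,j)=\sum_{i',j'}(-1)^{i-i'+j-j'}\binom i{i'}\binom j{j'}\varphi(i',j')$. For $k+l=d$, also put
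\[
H_\varphi^{k,l}(y,w)=\sum_{i,j}\binom ki\binom lj\varphi(i,j)\,y^{k-i}w^{l-j}.
\]
The next lemma and its proof are those of \cite{Per}, where they are given for one choice of $\varphi$.

\begin{lemma}\label{lem:transfer}
If $\varphi(0,0)=1$ and every $H_\varphi^{k,l}$ is stable, then $R_\varphi$ is real rooted.
\end{lemma}
\begin{proof}
Let $D$ be a nonnegative combination of partial derivatives, and let $f,g$ be stable with $Df=Dg\ne0$. Then $f/Df$ and $g/Df$ take values in the upper half plane, so all convex combinations of $f$ and $g$ are stable. We use this fact twice.

First we show that $\Phi$ is stable in $z$. Suppose that for each $i$, one of $a_i,b_i$ is zero and the other is positive. Then, up to positive scalings, $\Phi$ is the polarization of some $H_\varphi^{k,l}$, and so it is stable \cite{BB}. In general, $\Phi$ is a convex combination of the two polynomials obtained by replacing $(a_i,b_i)$ with $(a_i+b_i,0)$ and with $(0,a_i+b_i)$. These have the same nonzero derivative in $z_i$. Stability follows by induction on the number of $i$ with $a_ib_i>0$.

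Now fix $a$. Consider polynomials $P(x;b)$ in $2d$ variables with these properties:
\begin{itemize}
\item $P$ is a combination of monomials $b^Jx^T$ with $J\cap T=\emptyset$, and the coefficient depends only on $J\cup T$ and $|J|$;
\item the coefficient of $x_1\cdots x_d$ is $1$;
\item $P$ is stable in $x$ for every $b\in\mathbb R_{>0}^d$.
\end{itemize}
One such polynomial is $\Phi(x-a-b;a,b)$. Let $P^*$ be obtained from $P$ by exchanging $(x_i,b_i)$ with $(x_j,b_j)$. By the first property, $P-P^*=E(x_i-x_j)+E'(b_i-b_j)$, where $E,E'$ do not involve these four variables. So $P$ and $P^*$ have the same nonzero image under $\partial_{x_i}+\partial_{x_j}$, and $(P+P^*)/2$ again has all three properties.

These averaging maps are orthogonal projections. Applying them cyclically, over all pairs $i,j$, converges to the average over $S_d$. The limit is stable by Hurwitz's theorem, and setting every $x_i=x$ gives $R_\varphi$.
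\end{proof}

\subsection{A double interlacing}

Let $d\ge2$. We use three weights, each zero except where indicated:
\[
\varphi_0(s,s)=\frac{(-1)^ss!}{(m)_s},\qquad
\varphi_1(s+1,s)=\frac{(-1)^s(s+1)!}{(m-1)_s},\qquad
\varphi_2=\partial_m\varphi_0 .
\]
Put
\[
H_m^{k,l}=\sum_s(-1)^s\frac{(k)_s(l)_s}{s!\,(m)_s}\,y^{k-s}w^{l-s}.
\]
The polynomials $H^{k,l}_\varphi$ for the three weights are $H_m^{k,l}$, $kH_{m-1}^{k-1,l}$ and $\partial_mH_m^{k,l}$.

\begin{lemma}\label{lem:jacobi}
For $k+l=d$, $t_1\in\mathbb R$ and $t_2\ge0$, the polynomial
\[
H_m^{k,l}+t_1kH_{m-1}^{k-1,l}-t_2\,\partial_mH_m^{k,l}
\]
is stable.
\end{lemma}
\begin{proof}
If $kl=0$, the polynomial is $w^d$ or $y^d+t_1d\,y^{d-1}$. Otherwise let $e=\min\{k,l\}$ and $X=yw$. Let $P_s$ be the monic Jacobi polynomials for the measure $d\varrho=X^{|k-l|}(1-X)^n\,dX$ on $(0,1)$. Their explicit form \cite{Sz} gives
\[
H_m^{k,l}=y^{k-e}w^{l-e}P_e(X),\qquad H_{m-2}^{k-1,l-1}=y^{k-e}w^{l-e}P_{e-1}(X).
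\]
Comparing coefficients shows that
\[
yH_{m-1}^{k-1,l}=y^{k-e}w^{l-e}Q(X),\qquad Q=P_e+\frac{l(m-k)}{m(m-1)}P_{e-1}.
\]
The left side is also of Jacobi form, so $Q$ is a Jacobi polynomial, multiplied by $X$ when $k\le l$. In particular its roots $\xi$ are simple and lie in $[0,1)$.

The polynomials $Q_\xi=Q/(X-\xi)$ are mutually orthogonal, because $Q$ is orthogonal to all polynomials of degree at most $e-2$. So for $\deg f<e$, the residue of $f/Q$ at $\xi$ has the sign of $\int fQ_\xi\,d\varrho$. For $f=P_{e-1}$ this integral is positive.

For $f=\partial_mP_e$, we differentiate the orthogonality relations of $P_e$ with respect to the parameter, as in Markov's theorem \cite{Sz}. Since $-\log(1-X)=\int_1^\infty\big(\frac1{t-X}-\frac1t\big)dt$, we obtain
\[
\int(\partial_mP_e)\,Q_\xi\,d\varrho=-\int P_eQ_\xi\log(1-X)\,d\varrho=\int_1^\infty\!\!\int\frac{P_eQ_\xi}{t-X}\,d\varrho\,dt .
\]
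By orthogonality, the inner integral equals $\frac{Q_\xi(t)}{P_e(t)}\int\frac{P_e^2}{t-X}\,d\varrho$, which is positive.

Dividing the polynomial in the lemma by the stable polynomial $H_{m-1}^{k-1,l}$ therefore gives
\[
y+t_1k-\sum_\xi\frac{c_\xi}{w-\xi/y}\qquad\text{with }c_\xi\ge0 .
\]
This has positive imaginary part whenever $y$ and $w$ do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
The case $d=1$ is trivial. By continuity, we may take $p,q$ monic with positive roots $a,b$. Write $R_i=R_{\varphi_i}$. The Chu--Vandermonde identity gives $\hat\varphi_0(i,j)=(-1)^{i+j}K_m(i,j)$, so by \eqref{eq:R}
\[
R_0=p\rc q,\qquad R_2=\partial_nR_0 .
\]
Also by \eqref{eq:R}, $R_1$ and $R_2$ have degrees $d-1$ and $d-2$, with positive leading coefficients $e_1(a)$ and $K_d(1,1)e_1(a)e_1(b)/m^2$.

By Lemmas~\ref{lem:transfer} and~\ref{lem:jacobi}, $R_0+t_1R_1-t_2R_2$ is real rooted for all real $t_1$ and all $t_2\ge0$. (The case $t_1=t_2=0$ gives Theorem~\ref{thm:rr}, as the coefficients of $R_0$ alternate in sign.) Taking $t_2=0$, and separately letting $t_1\to\pm\infty$ with $t_2/|t_1|$ fixed, we see that $R_0+tR_1$ and $R_1+tR_2$ are real rooted for every real $t$. By Obreschkoff's theorem, $R_1$ interlaces $R_0$ and $R_2$ interlaces $R_1$. Hence
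\[
\frac{\partial_nR_0}{R_0}=\frac{R_1}{R_0}\cdot\frac{R_2}{R_1}=\sum_{i,j}\frac{c_ic_j'}{(x-\xi_i)(x-\xi_j')},\qquad c_i,c_j'\ge0 .
\]
All of the poles, and all roots $\lambda_i$ of $R_0$, lie in the interval $[0,e_1(a)+e_1(b)]$.

Let $f$ be a polynomial that is convex on this interval. Integrating over a large circle,
\[
\partial_n\sum_if(\lambda_i)=-\frac1{2\pi \mathrm i}\oint f'\,\frac{\partial_nR_0}{R_0}\,dx=-\sum_{i,j}c_ic_j'\,\frac{f'(\xi_i)-f'(\xi_j')}{\xi_i-\xi_j'}\le0 ,
\]
where the quotient is read as $f''(\xi_i)$ if $\xi_i=\xi_j'$. Continuous convex functions on the interval are uniform limits of such $f$, so the majorization follows.

For \eqref{eq:conj}, the identity $(2d)_{2k}=4^k(d)_k(d-\frac12)_k$ gives
\[
\Sq p\boxplus_{2d}\Sq q=\Sq[p\boxplus_d^{-1/2}q],
\]
as observed in \cite{CMP}. If $f\in\PP_d$ has roots $\lambda_i$, then $\mr(U_\alpha\Sq f)$ is the solution $s>\max_i\sqrt{\lambda_i}$ of $\sum_i2s/(s^2-\lambda_i)=1/\alpha$. The sum is decreasing in $s$, and each term is convex in $\lambda_i$. So \eqref{eq:conj} follows from the majorization between the parameters $-1/2$ and $0$.
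\end{proof}

\begin{remark}\label{rem:low}
The degree hypothesis is needed in \eqref{eq:conj}. Take $d=2$, $p=(x-1)^2$ and $q=x-1$. Then $\Sq[p\boxplus_2^0q]=x^2-\frac32$, while $\Sq p\boxplus_4\Sq q=x^2-\frac43$.
\end{remark}

\section{An Example}

Let $f$ be the convolution of $k\ge2$ copies of $(x-1)^d$, which corresponds to a sum of $k$ independent random isometries. Take $\nu=\nu_d$ and $\mu=d+\nu$. For $u>0$, choose $\alpha$ with $4\alpha^2u(u+\mu)=1$, so that $v((x-1)^d)=d+u$. Iterating \eqref{eq:subv} gives $v(f)\le d+ku$, and hence
\[
\mr(f)\le\min_{u>0}\frac{(d+ku)(\mu+ku)}{u(u+\mu)}=\Big(\sqrt{k-\theta}+\sqrt{\theta(k-1)}\Big)^2,\qquad\theta=\frac{d-1}{d+n}.
\]
Theorem~\ref{thm:gm} gives the same expression with the larger value $\theta=d/(d+n)$. For $n=0$, that is the Ramanujan bound $4(k-1)$, and the new bound is strictly smaller for every $d\ge2$.

\section{Further Research}

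In Theorem~\ref{thm:submod}, the third polynomial enters through the symmetric convolution, and this is what allows it to contain \eqref{eq:sub}. One can also ask whether $\sqrt{\mr(\cdot)}$ satisfies the inequality of Theorem~\ref{thm:lr} with $\rc$ used throughout, for $n\ge0$ and $p,q,r\in\PP_d$. We have not settled this.

Theorem~\ref{thm:main} compares $p\rc q$ with the free convolution of ratio $(d-1)/(d+n)$ through Cauchy transforms at real points above the roots. We do not know whether the comparison holds for each moment separately. See \cite{Hei} for a related conjecture in the symmetric case.

\end{document}
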